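# One energy identity for the weakly damped Kirchhoff equation with a coercive operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi and Gobbino proved optimal decay and decay-error estimates for the singularly perturbed Kirchhoff equation with weak dissipation and a coercive operator. We give a short, self-contained proof of all four of their main theorems, under the same hypotheses. Global existence, decay and the error estimates follow from one linear inequality, obtained by differentiating a sum of two squares. For constant dissipation, the same identity gives the endpoint decay rate that they left open.

## 1. Introduction

### Setting and statement

Let $A$ be a self-adjoint operator on a real Hilbert space $H$, with $A\ge\nu>0$. Let $m:[0,\infty)\to[\mu,\infty)$ be locally Lipschitz, with $\mu>0$. For $p\ge0$ put
$$a(t)=(1+t)^p,\qquad b=1/a,\qquad B(t)=\int_0^t b,\qquad W=W_\beta=e^{\beta B}.$$
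Given $(u_0,u_1)\in D(A)\times D(A^{1/2})$, consider
$$\varepsilon u_\varepsilon''+bu_\varepsilon'+m(|A^{1/2}u_\varepsilon|^2)Au_\varepsilon=0,\qquad u_\varepsilon(0)=u_0,\quad u_\varepsilon'(0)=u_1,\tag{1}$$
$$bu'+m(|A^{1/2}u|^2)Au=0,\qquad u(0)=u_0.\tag{2}$$
Solutions of (1) are taken in $C^2(H)\cap C^1(D(A^{1/2}))\cap C^0(D(A))$, and solutions of (2) in $C^1(H)\cap C^0(D(A))$.

Lions' corrector [8] is the solution of $\varepsilon\theta''+b\theta'=0$ with $\theta(0)=0$ and $\theta'(0)=\theta_0:=u_1-u'(0)$. Thus $\theta'=e^{-B/\varepsilon}\theta_0$. The remainders are
$$\rho=u_\varepsilon-u,\qquad r=\rho-\theta .$$

Call $\beta>0$ **admissible** if $p>0$, or if $p=0$ and $\beta<2\mu\nu$. Up to a constant factor, $1/W$ equals
$$e^{-\beta t}\quad(p=0),\qquad e^{-\frac{\beta}{1-p}(1+t)^{1-p}}\quad(0<p<1),\qquad(1+t)^{-\beta}\quad(p=1).$$
The following is therefore a restatement of Theorems 2.1–2.4 of [3].

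**Theorem 1 (Ghisi–Gobbino).**

**(a)** For every $p\ge0$, problem (2) has a unique global solution, and
$$|u|^2+|A^{1/2}u|^2+|Au|^2+b^2|u'|^2\le C\exp\Big(-\frac{2\mu\nu}{1+p}(1+t)^{1+p}\Big).$$
For $t>0$ the solution is $C^1$ with values in every $D(A^s)$, and it is $C^{k+1}$ if $m$ is $C^k$.

In the remaining parts, $p\in[0,1]$.

**(b)** For all small $\varepsilon>0$, problem (1) has a unique global solution. For each admissible $\beta$ there are $\varepsilon_1,C>0$ such that, for all $\varepsilon<\varepsilon_1$ and $t\ge0$,
$$|u_\varepsilon|^2+|A^{1/2}u_\varepsilon|^2+|Au_\varepsilon|^2+|u_\varepsilon'|^2+\varepsilon|A^{1/2}u_\varepsilon'|^2\le C/W.\tag{3}$$

**(c)** With the same quantifiers, if $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$, then
$$|\rho|^2+|A^{1/2}\rho|^2+\varepsilon|r'|^2\le C\varepsilon^2/W.$$
If $(u_0,u_1)\in D(A^2)\times D(A)$, then also
$$|A\rho|^2+|r'|^2+\varepsilon|A^{1/2}r'|^2\le C\varepsilon^2/W.$$

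**(d)** Let $u_\varepsilon$ be a global solution of (1), for any $\varepsilon>0$, with $(u_0,u_1)\ne(0,0)$. If $\Phi>0$ is $C^1$ and $a\Phi'/\Phi\to-\infty$ as $t\to\infty$, then
$$\big(\varepsilon|u_\varepsilon'|^2+|A^{1/2}u_\varepsilon|^2\big)/\Phi\to+\infty.$$

### Previous work

For $p=0$, global existence for small $\varepsilon$ is due to de Brito [2] and Yamada [10], and decay-error estimates to Hashimoto and Yamazaki [7]. Weak dissipation was treated by Yamazaki [11] and by Ghisi and Gobbino [4], with polynomial rates and without coercivity. See the survey [5].

The only proof of Theorem 1 that I know is the one in [3]. It starts from that noncoercive theory, which supplies global existence, polynomial decay and a global $O(\varepsilon)$ error bound. It then improves the rates using three energies for $u_\varepsilon$, three more for the remainders, and three ODE comparison lemmas. The main energies carry an indefinite cross term. Their parameters are chosen separately for $p=0$ and $p>0$, and different energies are used before and after a waiting time.

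### What is new

We replace both the noncoercive theory and this second stage by one linear estimate, Lemma 3. Its proof uses the single functional
$$F=\frac{\varepsilon}{c}\,|y+\beta bx|^2+|A^{1/2}x|^2,$$
where $x$ is the position, $y$ the velocity and $c$ the coefficient of $A$. It contains no parameter other than the desired rate $\beta$. One differentiation covers all $p\in[0,1]$, all times, and both the solution and the remainder.

The shift of the velocity makes the potential energy dissipate directly. The price is a term of order zero, which Young's inequality absorbs when $\beta b^2<2\mu\nu$. This condition holds for large $t$ exactly when $\beta$ is admissible.

The same identity answers Open Problem 2.7 of [3]. I know of no earlier solution.

**Theorem 2.** If $p=0$, estimate (3) also holds with $\beta=2\mu\nu$. The estimates in (c) can fail for this $\beta$.

Functionals with a shifted velocity are familiar from the analysis of Nesterov's method by Su, Boyd and Candès [9] and by Attouch, Peypouquet and Redont [1]. Dividing the kinetic energy by $c$ goes back to [2, 10]. We also keep several elementary devices: the time change of [6], the continuation argument and the Gronwall treatment of the pair $(\rho,r')$ from [4], the use of a larger $\beta$ to absorb powers of $a$ from [3], and the lower bound for the Hamiltonian from [5].

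No estimate from these papers is assumed. The classical local theory of (1) is proved in the appendix for completeness.

**Conventions.** Constants $C$ are independent of $t$ and $\varepsilon$. By coercivity, $|A^sx|\le C|A^{s'}x|$ for $s\le s'$, and we use this without comment. For $p\in[0,1]$ we have
$$-b^2\le b'\le0,\qquad B\ge\log(1+t),\qquad a^2W_\beta\le W_{\beta+2p}.\tag{4}$$
If $\beta$ is admissible, so is $\beta+2p$. We write $P_n$ for the spectral projection of $A$ on $[0,n]$.

## 2. The linear estimate

**Lemma 3.** Let $p\in[0,1]$, let $\beta$ be admissible, and let $M\ge\mu$. There are $\delta\in(0,1)$ and $C_0\ge1$, depending only on $p,\beta,\mu,\nu,M$, with the following property.

Let $0<\varepsilon\le\delta$, and let $c:[0,T]\to[\mu,M]$ be Lipschitz with $\varepsilon|c'|\le\delta b$ almost everywhere. Let $f,g\in L^2(0,T;H)$. Suppose that $x,y:[0,T]\to H$ are absolutely continuous and that, almost everywhere, $x\in D(A)$ and
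$$x'=y+f,\qquad \varepsilon y'+by+cAx=g.\tag{5}$$
Then for every $s\ge0$ the energy $N=\varepsilon|A^sy|^2+|A^{s+1/2}x|^2$ satisfies
$$(WN)(T)\le C_0\bigg[N(0)+\int_0^TaW|A^sg|^2+\Big(\int_0^TW^{1/2}|A^{s+1/2}f|\Big)^2\bigg],\tag{6}$$
whenever the right side is finite.

*Proof.* We can apply $A^sP_n$ to (5) and let $n\to\infty$ at the end. So we may assume that $s=0$ and that $A$ is bounded.

Put $z=y+\beta bx$ and $F=\varepsilon|z|^2/c+|A^{1/2}x|^2$. Since $|z-y|\le\beta\nu^{-1/2}|A^{1/2}x|$ and $\varepsilon\le1$,
$$C^{-1}N\le F\le CN.\tag{7}$$
With $q=\beta\big((1-\varepsilon\beta)b^2+\varepsilon b'\big)$, system (5) becomes
$$x'=z-\beta bx+f,\qquad \varepsilon z'=-(1-\varepsilon\beta)bz-cAx+qx+g+\varepsilon\beta bf.$$
When we differentiate $F$, the terms $\langle Ax,z\rangle$ cancel, and we obtain
$$\begin{aligned}F'+\beta bF={}&-\Big[(2-3\varepsilon\beta)b+\frac{\varepsilon c'}{c}\Big]\frac{|z|^2}{c}-\beta b|A^{1/2}x|^2\\&+\frac2c\langle z,qx+g\rangle+2\Big\langle Ax+\frac{\varepsilon\beta b}{c}z,\,f\Big\rangle.\end{aligned}\tag{8}$$

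Since $\beta$ is admissible, we can fix $\eta\in(0,1)$ such that
$$\omega:=\beta b\,\Big(\frac{\beta b^2}{2(1-\eta)\mu\nu}-1\Big)_+$$
vanishes for large $t$. Take $\delta=\eta/(1+3\beta+1/\mu)$. Then the square bracket in (8) is at least $(2-\eta)b$, and $0\le q\le\beta b^2$ by (4). Young's inequality, with weight $2(1-\eta)b$ for the term $qx$ and weight $\eta b$ for $g$, gives
$$2\langle z,qx+g\rangle\le(2-\eta)b|z|^2+\frac{\beta^2b^3}{2(1-\eta)}|x|^2+\frac a\eta|g|^2.$$
Moreover $|x|^2/c\le|A^{1/2}x|^2/(\mu\nu)$, and the last term of (8) is at most $C\sqrt F\,|A^{1/2}f|$. Hence
$$(WF)'\le\omega\,WF+CaW|g|^2+C\sqrt{WF}\;W^{1/2}|A^{1/2}f|.$$
Let $S=\max_{[0,T]}WF$. As $\int_0^\infty\omega<\infty$, Gronwall's inequality gives
$$S\le C\Big[F(0)+\int_0^TaW|g|^2+\sqrt S\int_0^TW^{1/2}|A^{1/2}f|\Big].$$
Absorbing $\sqrt S$ by Young's inequality and using (7), we get (6). ∎

To bound velocities without the factor $\varepsilon$, we use variation of constants. If $\varepsilon y'+by=h$ and $0<\varepsilon\beta\le1$, then
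$$\sup W^{1/2}|y|\le|y(0)|+2\operatorname*{ess\,sup}\,aW^{1/2}|h|.\tag{9}$$
Indeed, $Y=W^{1/2}y$ solves $Y'+\kappa bY=W^{1/2}h/\varepsilon$ with $\kappa=1/\varepsilon-\beta/2$, and
$$\int_0^tb(\sigma)e^{-\kappa(B(t)-B(\sigma))}\,d\sigma\le1/\kappa\le2\varepsilon.$$

## 3. Proof of Theorem 1

### (a) The parabolic problem

The function $\varphi(\tau)=m(|A^{1/2}e^{-\tau A}u_0|^2)$ is bounded and Lipschitz on $[0,\infty)$, because $u_0\in D(A)$. Viewing (2) as a linear equation with a continuous scalar coefficient, we see that it is equivalent to
$$u(t)=e^{-\tau(t)A}u_0,\qquad \tau'=a\varphi(\tau),\qquad\tau(0)=0.$$
This scalar ODE has a unique global solution, which gives existence, uniqueness and the stated regularity. The estimate follows from
$$\tau\ge\frac{\mu}{1+p}\big((1+t)^{1+p}-1\big),\qquad|Au|\le e^{-\nu\tau}|Au_0|,\qquad b|u'|\le C|Au|.$$
This proves (a).

From now on $p\in[0,1]$. We record two consequences of the formula for $u$. First, $u''=(\tau')^2A^2u-\tau''Au$, with $\tau'\le Ca$ and $|\tau''|\le Ca^2$. Thus, for $s\ge0$ and almost every $t>0$,
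$$|A^su''|\le Ca^2|A^{s+2}u|.\tag{10}$$
Second, if $\beta$ is admissible and $u_0\in D(A^k)$ for a real $k\ge0$, then
$$\sup_{t\ge0}a^4W|A^ku|^2+\int_0^\infty a^5W|A^{k+1/2}u|^2\,dt\le C.\tag{11}$$
To see this, note that $a^4W\le Ce^{\gamma\tau}$ for some $\gamma\in(0,2\nu)$. For $p=0$ take $\gamma=\beta/\mu$. For $p>0$ any $\gamma$ works, since $\tau$ grows superlinearly. This bounds the supremum. The integral is bounded by the spectral theorem, since $a\,dt\le d\tau/\mu$ and
$$\int_0^\infty\lambda e^{(\gamma-2\lambda)\tau}\,d\tau\le\frac{\nu}{2\nu-\gamma}\qquad(\lambda\ge\nu).$$

### (b) Global existence and decay

By the local theory (see the appendix), (1) has a unique maximal solution. It is global if $|Au_\varepsilon|+|A^{1/2}u_\varepsilon'|$ stays bounded. The Hamiltonian satisfies
$$\mathcal H:=\varepsilon|u_\varepsilon'|^2+\int_0^{|A^{1/2}u_\varepsilon|^2}m(\sigma)\,d\sigma,\qquad \mathcal H'=-2b|u_\varepsilon'|^2.\tag{12}$$
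Hence $|A^{1/2}u_\varepsilon|^2\le R$, with $R$ independent of $\varepsilon\le1$. Let $M$ and $L$ be the maximum and a Lipschitz constant of $m$ on $[0,R]$. Put
$$c=m(|A^{1/2}u_\varepsilon|^2),\qquad N=\varepsilon|A^{1/2}u_\varepsilon'|^2+|Au_\varepsilon|^2.$$
Then $c$ is locally Lipschitz, $\mu\le c\le M$, and
$$\varepsilon|c'|\le2L\varepsilon|A^{1/2}u_\varepsilon|\,|A^{1/2}u_\varepsilon'|\le L\sqrt{\varepsilon/\nu}\;N.\tag{13}$$

Increasing $\beta$ if necessary, assume $\beta\ge p$, so that $1/W\le b$. With $\delta$ and $C_0$ from Lemma 3, set
$$K=1+C_0\big(|A^{1/2}u_1|^2+|Au_0|^2\big).$$
Let $\varepsilon\le\delta$ be so small that $LK\sqrt{\varepsilon/\nu}\le\delta$.

Initially $WN<K$. Suppose that $WN$ first reaches $K$ at time $T$. Then (13) gives $\varepsilon|c'|\le\delta b$ on $[0,T]$. Lemma 3, with $(x,y)=(u_\varepsilon,u_\varepsilon')$, $f=g=0$ and $s=1/2$, yields $(WN)(T)\le K-1$. This is a contradiction. So the solution is global, and on $[0,\infty)$
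$$WN\le K,\qquad\varepsilon|c'|\le C\sqrt\varepsilon\,b.\tag{14}$$

This bounds every term of (3) except $|u_\varepsilon'|^2$. For that term, apply (9) with $h=-cAu_\varepsilon$. By (4), and by (14) with $\beta+2p$ in place of $\beta$, we have $a^2W|h|^2\le M^2W_{\beta+2p}N\le C$ for small $\varepsilon$. This proves (b).

### (c) Decay-error estimates

We treat both statements at once. Let $s\in\{0,1/2\}$ and $(u_0,u_1)\in D(A^{s+3/2})\times D(A^{s+1/2})$, so that $\theta_0\in D(A^{s+1/2})$.

Subtracting the equations shows that $(x,y)=(\rho,r')$ solves (5) with zero initial data, with $c$ as in (b), and with
$$f=\theta',\qquad g=\big(m(|A^{1/2}u|^2)-c\big)Au-\varepsilon u''.$$
By (10) and (11), $u''\in L^2(0,\infty;H)$. Together with (14), this shows that Lemma 3 applies on every interval $[0,T]$ when $\varepsilon$ is small.

For $\varepsilon\beta\le1$ and $\varepsilon\le1/4$, (4) gives
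$$\int_0^\infty W^{1/2}|A^{s+1/2}f|\le C\int_0^\infty e^{-B/(2\varepsilon)}\le C\int_0^\infty(1+t)^{-1/(2\varepsilon)}\,dt\le C\varepsilon.$$
Since $|A^{1/2}u|^2\le|A^{1/2}u_0|^2\le R$, we have $|m(|A^{1/2}u|^2)-c|\le2L\sqrt R\,|A^{1/2}\rho|$. So by (10),
$$|A^sg|\le C|A^{s+1}u|\,|A^{1/2}\rho|+C\varepsilon a^2|A^{s+2}u|.\tag{15}$$

Now let $N=\varepsilon|A^sr'|^2+|A^{s+1/2}\rho|^2$, which is continuous in $t$. Insert these bounds in (6) and use (11) with $k=s+3/2$. For every $T\ge 0$ we get
$$(WN)(T)\le C\varepsilon^2+C\int_0^Ta|A^{s+1}u|^2\,WN\,dt.$$
By (11), $\int_0^\infty a|A^{s+1}u|^2<\infty$. Gronwall's inequality therefore gives $WN\le C\varepsilon^2$.

It remains to bound $|r'|^2$ when $s=1/2$. Here $\varepsilon r''+br'=h:=g-cA\rho$ and $r'(0)=0$. Inequality (15) with $s=0$ gives
$$|h|\le C|A\rho|+C\varepsilon a^2|A^2u|.$$
Apply the bound just proved and (11) with $k=2$, both with $\beta+2p$ in place of $\beta$. They give $a^2W|h|^2\le W_{\beta+2p}|h|^2\le C\varepsilon^2$. Then (9) yields $W|r'|^2\le C\varepsilon^2$. This proves (c).

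### (d) Optimality

By (12), $-2b\mathcal H/\varepsilon\le\mathcal H'\le0$. In particular $|A^{1/2}u_\varepsilon|$ is bounded, and
$$0<\mathcal H(0)e^{-2B/\varepsilon}\le\mathcal H\le C_\varepsilon\big(\varepsilon|u_\varepsilon'|^2+|A^{1/2}u_\varepsilon|^2\big).$$
For large $t$ we have $\Phi'/\Phi\le-3b/\varepsilon$, so $\Phi\le C_\varepsilon e^{-3B/\varepsilon}$. Since $B\to\infty$, (d) follows. ∎

**Remark.** The argument also gives the decay and decay-error estimates for the linear equations of [3, §2.4], where the coefficients are prescribed. There the hypothesis $|c'|\le Cb$ makes the continuation argument unnecessary. The two coefficients are assumed to differ by $O(\varepsilon)$, so the first term on the right of (15) can be dropped.

## 4. The endpoint: proof of Theorem 2

Let $p=0$ and $\beta=2\mu\nu$, and let $\varepsilon$ be small, with $2\varepsilon\beta\le1$. Neither (7) nor (8) used admissibility. Apply them to $(x,y)=A^{1/2}P_n(u_\varepsilon,u_\varepsilon')$, with $c$ as in (b) and $f=g=0$.

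Now $q=\beta(1-\varepsilon\beta)$, so
$$2q\langle z,x\rangle\le2(1-\varepsilon\beta)^2|z|^2+\tfrac12\beta^2|x|^2\le(2-3\varepsilon\beta)|z|^2+\beta c|A^{1/2}x|^2.$$
Thus (8) gives
$$F'+\beta F\le-\frac{\varepsilon c'}{c^2}|z|^2\le\frac{|c'|}{\mu}F.$$
By (3) with the admissible exponent $\mu\nu$,
$$|c'|\le2L|Au_\varepsilon|\,|u_\varepsilon'|\le Ce^{-\mu\nu t}.$$
Hence $F(t)\le CF(0)e^{-\beta t}$. Using (7) and letting $n\to\infty$, we get
$$\varepsilon|A^{1/2}u_\varepsilon'|^2+|Au_\varepsilon|^2\le Ce^{-2\mu\nu t}.$$
Since $a=1$, inequality (9) with $h=-cAu_\varepsilon$ gives the same bound for $|u_\varepsilon'|^2$. This proves (3) at the endpoint.

For the second assertion, take $H=\mathbb R$, $A=1$, $m\equiv1$ and $(u_0,u_1)=(1,-1)$. Then $\mu=\nu=1$, $u=e^{-t}$, and
$$u_\varepsilon=(1+\alpha)e^{-\lambda_-t}-\alpha e^{-\lambda_+t},\qquad\lambda_\pm=\frac{1\pm\sqrt{1-4\varepsilon}}{2\varepsilon},\qquad\alpha=\frac{\lambda_--1}{\lambda_+-\lambda_-}.$$
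Here $\lambda_-=1+\varepsilon+O(\varepsilon^2)$ and $\alpha=O(\varepsilon^2)$. So $\rho(t)/\varepsilon\to-te^{-t}$ for each fixed $t$ as $\varepsilon\to0$. A bound $|\rho|^2\le C\varepsilon^2e^{-2t}$ would force $t^2\le C$ for all $t$, which is impossible. ∎

## Appendix: the classical local theory

We recall the standard proof of local existence, uniqueness and continuation for (1). Here $\varepsilon$ is fixed. Constants may depend on $\varepsilon$ and on a bound for the data in $D(A)\times D(A^{1/2})$.

With data $(P_nu_0,P_nu_1)$, equation (1) is a locally Lipschitz ODE in $P_nH$. By the identity (12), its solution $v_n$ is global and $|A^{1/2}v_n|\le C$. Put
$$c_n=m(|A^{1/2}v_n|^2),\qquad E_n[w]=\varepsilon|w'|^2+c_n|A^{1/2}w|^2.$$
For $w=A^{1/2}(I-P_k)v_n$ we have
$$E_n[w]'\le\mu^{-1}|c_n'|\,E_n[w],\qquad|c_n'|\le CE_n[A^{1/2}v_n].$$
Since $P_0=0$, the case $k=0$ bounds $|Av_n|$, $|A^{1/2}v_n'|$ and $|c_n'|$ uniformly in $n$ on some interval $[0,T_0]$. The length $T_0$ depends only on the constants above. The general case then shows that $(I-P_k)(v_n,v_n')\to0$ in $D(A)\times D(A^{1/2})$ as $k\to\infty$, uniformly in $n$ and in $t\le T_0$.

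The difference $w=v_n-v_j$ solves
$$\varepsilon w''+bw'+c_nAw=(c_j-c_n)Av_j,$$
and the right side has norm at most $C|A^{1/2}w|$. Hence $E_n[w]'\le CE_n[w]$. So $(v_n,v_n')$ is uniformly Cauchy on $[0,T_0]$ in $D(A^{1/2})\times H$. By the tail estimate, it is uniformly Cauchy in $D(A)\times D(A^{1/2})$ as well.

The limit solves (1) with the required regularity. The same difference estimate, applied to any two solutions, gives uniqueness. The construction works from any initial time with the same $T_0$, so a maximal solution that stays bounded in $D(A)\times D(A^{1/2})$ is global. ∎

## References

1. H. Attouch, J. Peypouquet, P. Redont, *On the fast convergence of an inertial gradient-like dynamics with vanishing viscosity*, arXiv:1507.04782.
2. E. H. de Brito, *The damped elastic stretched string equation generalized: existence, uniqueness, regularity and stability*, Applicable Anal. 13 (1982), 219–233.
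3. M. Ghisi, M. Gobbino, *On the parabolic regime of a hyperbolic equation with weak dissipation: the coercive case*, arXiv:1203.6581.
4. M. Ghisi, M. Gobbino, *Hyperbolic–parabolic singular perturbation for nondegenerate Kirchhoff equations with critical weak dissipation*, arXiv:0901.0185.
5. M. Ghisi, M. Gobbino, *Hyperbolic-parabolic singular perturbation for Kirchhoff equations with weak dissipation*, arXiv:0912.3694.
6. M. Gobbino, *Quasilinear degenerate parabolic equations of Kirchhoff type*, Math. Methods Appl. Sci. 22 (1999), 375–388.
7. H. Hashimoto, T. Yamazaki, *Hyperbolic-parabolic singular perturbation for quasilinear equations of Kirchhoff type*, J. Differential Equations 237 (2007), 491–525.
8. J.-L. Lions, *Perturbations singulières dans les problèmes aux limites et en contrôle optimal*, Lecture Notes in Math. 323, Springer, 1973.
9. W. Su, S. Boyd, E. J. Candès, *A differential equation for modeling Nesterov's accelerated gradient method: theory and insights*, J. Mach. Learn. Res. 17 (2016), no. 153, 1–43.
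10. Y. Yamada, *On some quasilinear wave equations with dissipative terms*, Nagoya Math. J. 87 (1982), 17–39.
11. T. Yamazaki, *Hyperbolic-parabolic singular perturbation for quasilinear equations of Kirchhoff type with weak dissipation*, Math. Methods Appl. Sci. 32 (2009), 1893–1918.
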